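\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aut}{\mathrm{Aut}}

\begin{document}

\title[]{Characteristic measures of minimal shifts and of planar shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A characteristic measure of a shift is a probability measure preserved by all of its automorphisms. We show that every countable non-amenable group has a free minimal shift with no characteristic measure. In the other direction, we show that planar shifts of finite type admit characteristic measures under either of two entropy conditions, the first of which holds for all deterministic tiling systems.
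\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group and $A$ a finite alphabet. A {\em shift} $(G,\Sigma)$ is a non-empty closed subset $\Sigma \subseteq A^G$ that is invariant under left translations. It is {\em minimal} if all of its orbits are dense, and {\em free} if all of its stabilizers are trivial. We write $\aut(G,\Sigma)$ for the group of homeomorphisms of $\Sigma$ that commute with $G$. The following notion is due to Frisch and Tamuz~\cite{FT}.

\begin{definition}
A {\em characteristic measure} of $(G,\Sigma)$ is a Borel probability measure on $\Sigma$ that is fixed by every element of $\aut(G,\Sigma)$.
\end{definition}

Frisch and Tamuz prove that such a measure exists when $G$ is finitely generated and, along some sequence of radii $r$, the number of patterns on the ball of radius $r$ is $e^{o(r)}$. Other sufficient conditions for $G=\Z$ were found by Cyr and Kra~\cite{CK}, by Cyr, Kra and Petite~\cite{CKP}, and by Coles, Cyr, Kra and Pavlov~\cite{CCKP}.

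Two kinds of counterexamples are sought in~\cite{FT}: a shift over some countable group, and a minimal system, symbolic or not. Frisch, Seward and Zucker~\cite{FSZ} constructed minimal systems without characteristic measures for every countably infinite group, using a Cantor set as the alphabet. Our first result gives examples that are both minimal and symbolic.

\begin{theorem}
\label{thm:minimal}
Every countable non-amenable group $G$ has a free minimal shift $(G,\Sigma)$ that admits no characteristic measure.
\end{theorem}

A characteristic measure is not required to be $G$-invariant, so it would not be enough to take a shift without invariant measures. We exhibit five involutions in $\aut(G,\Sigma)$ that have no common invariant measure. As in~\cite{FSZ}, the obstruction is a paradoxical orientation of a tree. We choose this orientation to be Toeplitz, which is what makes it compatible with minimality. Non-amenability provides the room to store a copy of the tree near every element of $G$.

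\subsection{Shifts of finite type in the plane}

A {\em tiling system} consists of a finite set $A$, together with lists of the pairs of symbols that may be horizontally adjacent and of those that may be vertically adjacent. The configurations in $A^{\Z^2}$ that obey these lists form a shift of finite type, which we assume to be non-empty. Every planar shift of finite type is conjugate to one of this form.

Denote by $L(m,n)$ the number of patterns of width $m$ and height $n$ that obey the lists, whether or not they extend to the plane. The entropy of the strip of width $m$ is
\begin{align*}
    h_m = \lim_n \frac{1}{n}\log L(m,n).
\end{align*}
If $h$ is the topological entropy of the shift, then $h_m \geq hm$ and $h_m/m \to h$.

\begin{theorem}
\label{thm:strips}
Let $(\Z^2,\tilde\Sigma)$ be given by a tiling system for which
\begin{align*}
    \liminf_m \,(h_m - hm) < \infty.
\end{align*}
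Then $\tilde\Sigma$ admits a characteristic measure of maximal entropy, and so does every shift of entropy $h$ that is a factor of $\tilde\Sigma$.
\end{theorem}

The hypothesis holds, with $h=0$, whenever $L(m,n) \leq C^{m+n}$ for some $C$. This is the case for {\em deterministic} tiling systems, in which each symbol is determined by its left and lower neighbors, and more generally whenever the boundary of a rectangle can be filled in at most one way. It thus covers the space-time diagrams of one dimensional cellular automata. These shifts can have $e^{\Theta(r)}$ patterns on a ball of radius $r$, which is beyond the range of~\cite{FT}. They also need not have periodic points~\cite{KP}, which are the usual source of characteristic measures for shifts of finite type.

Our second condition involves only patterns that do extend to the plane.

\begin{theorem}
\label{thm:rows}
Let $(\Z^2,\tilde\Sigma)$ be given by a tiling system, and suppose that $e^{o(m)}$ words of length $m$ occur in the rows of its configurations. Then every shift that is a factor of $\tilde\Sigma$ admits a characteristic measure.
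\end{theorem}

Nothing is assumed here about the columns, which may have positive entropy.

Theorems~\ref{thm:strips} and~\ref{thm:rows} follow from one estimate. We run a random walk on the automorphism group, starting from a stationary measure. If this measure is not invariant, then every $k \times k$ square carries essentially the same information about the last steps of the walk, in an amount proportional to $k$. This redundancy is present at every scale, and its total contribution to the entropy of a strip diverges.

These two theorems are partial results, and we were not able to remove their hypotheses.

\begin{question}
Does every shift of finite type over $\Z^2$ admit a characteristic measure?
\end{question}

We also leave open whether a minimal shift over $\Z$, of arbitrary entropy, can have a non-amenable automorphism group (see~\cite{FSZ}).

\section{Proofs}

We begin with Theorem~\ref{thm:minimal}. Let $S$ be a set of size five, and let $H$ be the free product of the groups of order two generated by the elements of $S$. It is residually finite. Its Cayley graph, with edges $\{h,sh\}$, is a $5$-regular tree on which $H$ acts by right multiplication.

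The first lemma orients this tree so that at most two edges leave each vertex, and so that the picture at each vertex recurs periodically. Toeplitz shifts without invariant measures were constructed by Cortez and G\'omez~\cite{CG}; we give a direct argument for the one that we need.

\begin{lemma}
\label{lem:toeplitz}
There is a map $z$ from $H$ to the subsets of $S$ of size at most two such that the following hold.
\begin{enumerate}
    \item For all $h \in H$ and $s \in S$, exactly one of $z(h)$ and $z(sh)$ contains $s$.
    \item For every $h \in H$ there is a finite index normal subgroup $N$ such that $z$ is constant on $hN$.
\end{enumerate}
\end{lemma}

\begin{proof}
We orient the edges in stages, and let $z(h)$ be the set of labels of the edges that leave $h$. Say that a vertex is {\em touched} if one of its edges is oriented. At each stage the partial orientation will satisfy the following.
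\begin{itemize}
    \item It is invariant under a finite index normal subgroup $N$.
    \item Every vertex has out-degree at most two, and at most one if it has an unoriented edge.
    \item The connected components of the set of touched vertices are finite.
\end{itemize}
Initially no edge is oriented, and $N=H$.

Enumerate $H$, and let $h$ be the next element. Let $U$ be the union of $\{h\}$ with the touched components that contain $h$ or are adjacent to it. This is a finite subtree, and its set $\partial U$ of outer neighbors consists of untouched vertices. Orient towards $h$ every unoriented edge that has an endpoint in $U$. A vertex of $U$ gains at most one outgoing edge, and does so only if it had an unoriented edge; afterwards it has none. A vertex of $\partial U$ now has out-degree one. The bounds on the out-degrees are therefore preserved.

Let $U'$ be the union of $U \cup \partial U$ with the previously touched components that are adjacent to $\partial U$. Since $U'$ is finite, there is a finite index normal subgroup $N' \leq N$ for which the sets $U'n$, $n \in N'$, are pairwise disjoint and non-adjacent. Carry out the same operation at $hn$ for every $n \in N'$. The result is $N'$-invariant, and each of its touched components is either an old one or is contained in some $U'n$. This completes the stage.

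All the edges at $h$ are now oriented, and the value of $z$ is determined and constant on $hN'$.
\end{proof}

The next lemma produces minimal systems with a prescribed profinite group of symmetries. For related results on countable groups of symmetries see Zucker~\cite{Z}.

\begin{lemma}
\label{lem:symmetric}
Let $G$ be a countably infinite group, $(G,\Omega)$ a shift, and $K$ a metrizable profinite group. Let $K$ act on $\Omega \times K^G$ by $k(\omega,a) = (\omega,ka)$, where $(ka)(g) = k\,a(g)$. Then there is a minimal $G$-subsystem $Y \subseteq \Omega \times K^G$ that is $K$-invariant.
\end{lemma}

\begin{proof}
Let $(E_n)_n$ be an increasing sequence of finite sets with union $G$, and let $(N_n)_n$ be a decreasing sequence of open normal subgroups of $K$ with trivial intersection. The {\em $n$-pattern} of $(\omega,a)$ at $g \in G$ is the map on $E_n$ given by
\begin{align*}
    e \mapsto \big(\omega(ge),\,a(ge)N_n\big).
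\end{align*}
There are finitely many $n$-patterns, and $K/N_n$ acts on them. Say that a subset of $G$ is {\em $n$-complete} for $(\omega,a)$ if the $n$-patterns at its elements include an entire orbit of this action.

Fix $\omega \in \Omega$. We construct $a \in K^G$ and finite sets $T_n$ such that $gT_n$ is $n$-complete for $(\omega,a)$, for all $g$ and $n$. Call a partition of $G$ {\em bounded} if there is a finite $B \subset G$ such that, for every $g$, the cell of $g$ is contained in $gB$. Let $a_0$ be constant, and let $P_0$ be the partition into singletons.

Suppose that we have $a_{n-1}$, and a bounded partition $P_{n-1}$ with corresponding set $B$. Denote $V = E_nB$, so that the cells meeting $gE_n$ are contained in $gV$. Let $C$ be a set of representatives of $K/N_n$. Choose a finite $T \subset G$, of size $|C|$ times the number of $n$-patterns, such that the sets $tV$, $t \in T$, are disjoint. Let $M \subset G$ be maximal with the property that the sets $lTV$, $l \in M$, are disjoint.

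By the pigeonhole principle, for each $l \in M$ there are distinct elements $t_k \in T$, indexed by $k \in C$, such that $(\omega,a_{n-1})$ has the same $n$-pattern at all the points $lt_k$. Multiply $a_{n-1}$ on the left by $k$ on the cells that meet $lt_kE_n$. Then merge all of these cells, over $k \in C$, into a single one. Doing this for every $l \in M$ defines $a_n$ and a bounded partition $P_n$.

Let $a$ be a limit point of $(a_n)_n$. On each cell of $P_n$, every $a_j$ with $j \geq n$ is obtained from $a_n$ by left multiplication by a constant, and hence so is $a$. The windows $lt_kE_n$ lie in one cell of $P_n$, and multiplication by a constant permutes the orbit of patterns that they display. Thus $lT$ is $n$-complete for $(\omega,a)$. By the maximality of $M$, every set $gTV(TV)^{-1}$ meets $M$, and we can take $T_n = TV(TV)^{-1}T$.

The property just established is closed and $G$-invariant. It is therefore shared by the points of any minimal subsystem $Y$ of the orbit closure of $(\omega,a)$. Fix $k \in K$. For every $n$ there are $y_n,y_n' \in Y$ such that $ky_n$ and $y_n'$ have the same $n$-pattern at the identity. By compactness $kY$ meets $Y$, and since both are minimal they are equal.
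\end{proof}

Non-amenability enters only through the following standard consequence of Hall's theorem (compare Whyte~\cite{W}).

\begin{lemma}
\label{lem:trees}
Let $G$ be countable and non-amenable. There are a finite $D \subset G$, a subset $R \subset G$, and a right action $\ast$ of $H$ on the set $G$, such that
\begin{enumerate}
    \item $g \ast s \in gD$ for all $g \in G$ and $s \in S$;
    \item $RD = G$;
    \item the map $R \times H \to G$ given by $(\rho,h) \mapsto \rho \ast h$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By F{\o}lner's criterion there is a finite symmetric $D$, containing the identity, with $|FD| \geq 6|F|$ for all finite $F \subset G$. By Hall's theorem there are injections $c_j \colon G \to G$, for $j \in S \cup \{0\}$, that have disjoint images and satisfy $c_j(g) \in gD$. Let $R = c_0(G)$. For $\rho \in R$ and a reduced word $h = s_1\cdots s_n$, set
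\begin{align*}
    \rho \ast h = c_{s_n}\circ\cdots\circ c_{s_1}(\rho).
\end{align*}
The image that contains this element determines $s_n$, or shows that $n=0$, and so (3) follows by induction. Let $s$ exchange $\rho \ast h$ with $\rho \ast hs$, and fix every element outside $R \ast H$. Then (1) and (2) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Fix $D$ as in Lemma~\ref{lem:trees}. A pair $(R,\ast)$ can be encoded over a finite alphabet by recording, at each $g$, whether $g \in R$, along with the five elements $g^{-1}(g \ast s)$ of $D$. The conditions of the lemma are closed and translation invariant, so the pairs that satisfy them form a shift. Every countable group has a free shift~\cite{GJS}. Let $\Omega$ be the product of these two shifts, so that $\Omega$ is free and each $\omega \in \Omega$ specifies a pair $(R,\ast)$.

Let $K$ be the profinite completion of $H$, and let $Y$ be given by Lemma~\ref{lem:symmetric}. By Lemma~\ref{lem:toeplitz}(2), the map $z$ extends to a locally constant map on an open dense set $O \subseteq K$, which we again denote by $z$. As $H$ is dense in $K$, Lemma~\ref{lem:toeplitz}(1) remains true for any pair $k,sk \in O$.

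For $g \in G$, let $U_g$ be the open set of points of $Y$ for which $g \in R \ast H$. Let $Y_0$ be the set of those $y = (\omega,a) \in Y$ that lie on the boundary of no $U_g$, and that satisfy $h\,a(g) \in O$ for all $h \in H$ and $g \in G$. Each of these countably many conditions is open and dense. For the conditions of the second kind this is because $Y$ is $K$-invariant and $O$ is dense. Hence $Y_0$ is dense in $Y$, and it is invariant under both $G$ and $H$.

For $y = (\omega,a) \in Y_0$ define a configuration $x_y$, whose symbols are the subsets of $S$ of size at most two, by
\begin{align*}
    x_y(\rho \ast h) = z\big(h\,a(\rho)\big) \qquad \text{for } \rho \in R,\ h \in H,
\end{align*}
and by $x_y(g) = \emptyset$ for $g \notin R \ast H$. This is well defined by Lemma~\ref{lem:trees}(3). The map $y \mapsto x_y$ is $G$-equivariant, and it is continuous on $Y_0$ by the choice of $Y_0$. Let $\Sigma$ be the closure of $\{(\omega,x_y) \,:\, y=(\omega,a) \in Y_0\}$. This is a shift, and it is free since $\Omega$ is.

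To see that $\Sigma$ is minimal, let $\bar Y$ be the closure of the graph $\{(y,x_y) \,:\, y \in Y_0\}$. By continuity, the only point of $\bar Y$ over $y \in Y_0$ is $(y,x_y)$. A non-empty closed invariant subset of $\bar Y$ projects onto the minimal system $Y$, and so it contains the entire graph. Thus $\bar Y$ is minimal, and so is its factor $\Sigma$.

For $s \in S$ let $\varphi_s(\omega,x) = (\omega,x')$, where $x'(g) = x(g \ast s)$. This is a continuous involution that commutes with $G$. For $y \in Y_0$ we have
\begin{align*}
    x_y(\rho \ast hs) = z\big(hs\,a(\rho)\big) = x_{sy}(\rho \ast h),
\end{align*}
so that $\varphi_s(\omega,x_y) = (\omega,x_{sy})$. Hence $\varphi_s \in \aut(G,\Sigma)$.

Assume towards a contradiction that $\nu$ is a characteristic measure. Since $R$ is never empty, there is a $g \in G$ for which the clopen set $Z \subseteq \Sigma$ defined by $g \in R$ has positive measure. Denote
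\begin{align*}
    Z_s = \{(\omega,x) \in Z \,:\, s \in x(g)\}.
\end{align*}
At a point $(\omega,x_y) \in Z$, the symbol at $g$ is $z(a(g))$, and after applying $\varphi_s$ it is $z(s\,a(g))$. Exactly one of these contains $s$. Such points are dense in $Z$, and the sets involved are clopen, so $Z$ is the disjoint union of $Z_s$ and $\varphi_s(Z_s)$. Therefore $\nu(Z_s) = \nu(Z)/2$. But each point lies in at most two of the five sets $Z_s$, which gives $\frac{5}{2}\nu(Z) \leq 2\nu(Z)$.
\end{proof}

We now turn to the plane. Let $\pi \colon \tilde\Sigma \to \Sigma$ be a factor map between shifts over $\Z^2$. From here on $S$ denotes a finite, non-empty, symmetric subset of $\aut(\Z^2,\Sigma)$. A shift invariant measure $\nu$ on $\Sigma$ is {\em stationary} if $\nu = \frac{1}{|S|}\sum_{s \in S} s_*\nu$. Since $\Z^2$ is amenable, $\nu$ lifts to a shift invariant measure $\tilde\nu$ on $\tilde\Sigma$, and the entropies satisfy $h(\tilde\nu) \geq h(\nu)$.

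For a finite $F \subset \Z^2$, write $H(F)$ for the Shannon entropy of the restriction to $F$ of a sample of $\tilde\nu$. Let $C_m = [1,m]\times\{0\}$, and denote
\begin{align*}
    u_m(k) = H\big([1,m]\times[0,k]\big) - H(C_m).
\end{align*}
This is the entropy of $k$ rows of length $m$, conditioned on the row below them. By shift invariance $u_m$ is concave, with $u_m(0)=0$, and its asymptotic slope is at least $m\,h(\tilde\nu)$. Hence
\begin{align}
\label{eq:concave}
    u_m(1) \geq \frac{u_m(k)}{k} \geq m\,h(\nu) \qquad \text{for all } k \geq 1.
\end{align}

The following proposition improves the second inequality by an unbounded amount when $\nu$ is not preserved by $S$. The quantity $\eta$ in its proof is the Furstenberg entropy of $\nu$, and its additivity along the random walk is classical (see, e.g.,~\cite{KV}).

\begin{proposition}
\label{prop:scales}
Suppose that $\nu$ is stationary, and that $s_*\nu \neq \nu$ for some $s \in S$. Then there is a $c>0$ such that, for every integer $q \geq 1$ and all $m$ large enough in terms of $q$, the integer $k = \lfloor 2^{-q}m \rfloor$ satisfies
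\begin{align*}
    \frac{u_m(k)}{k} \geq m\,h(\nu) + cq.
\end{align*}
\end{proposition}

\begin{proof}
By the Curtis--Hedlund--Lyndon theorem, $\pi$ and the elements of $S$ are sliding block codes. Let $r \geq 1$ bound their radii.

Let $s$ be uniform in $S$, and let $\sigma'$ be an independent sample of $\nu$. Denote by $\eta$ the mutual information $I(s;s\sigma')$. It is finite, and it is positive since the measures $s_*\nu$ are not all equal. For a square $Q$, the quantity $I(s;(s\sigma')_Q)$ depends only on the side of $Q$, and it increases to $\eta$ as the side grows. Choose $k_0 \geq 4r$ so that it is at least $\frac{3}{4}\eta$ when the side is at least $k_0/2$.

Fix $k$ and $m$ with $k_0 \leq k \leq m$, and let $t = \lfloor k/4r \rfloor$. Let $W = (s_1,\ldots,s_t)$ consist of independent uniform elements of $S$, independent of $\sigma'$. Denote
\begin{align*}
    \sigma^i = s_{i+1}\cdots s_t\,\sigma', \qquad \sigma = \sigma^0.
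\end{align*}
Each $\sigma^i$ has law $\nu$. Given $\sigma$, sample $\tilde\sigma$ from the conditional measure of $\tilde\nu$ on $\pi^{-1}(\sigma)$, independently of $W$. Then $\tilde\sigma$ has law $\tilde\nu$. Conditioned on $W$, the law of $\sigma$ is shift invariant and has a density with respect to $\nu$. The conditional law of $\tilde\sigma$ is $\tilde\nu$ multiplied by the pullback of this density, and so it too is shift invariant.

We make three observations about the information that $\tilde\sigma$ carries on $W$.

First, the pair $(s_i,\sigma^{i-1})$ is independent of $s_1,\ldots,s_{i-1}$, and is distributed as $(s,s\sigma')$. Given $s_1,\ldots,s_{i-1}$, the configurations $\sigma$ and $\sigma^{i-1}$ determine each other. By the chain rule,
\begin{align}
\label{eq:upper}
    I(W;\tilde\sigma) = I(W;\sigma) = \sum_{i=1}^t I(s_i;\sigma^{i-1}) = t\eta.
\end{align}

Second, let $F$ contain a square of side $k$. Given $s_1,\ldots,s_{i-1}$, we obtain $\sigma^{i-1}$ from $\tilde\sigma$ by applying at most $t$ block codes of radius $r$. So $\tilde\sigma_F$ determines $\sigma^{i-1}$ on a fixed square of side $k-2tr \geq k/2$. The chain rule now gives
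\begin{align}
\label{eq:lower}
    I(W;\tilde\sigma_F) \geq \tfrac{3}{4}\,t\eta.
\end{align}

Third, a single row carries little information. Let $\bar h = \lim_n H(C_n)/n$, and denote $\eps_m = H(C_m)/m - \bar h$. Thus $\eps_m \to 0$, and $\eps_m$ does not depend on $k$. The conditional entropies $H(C_n|W)$ form a subadditive sequence, which differs from $H(C_n)$ by at most the entropy of $W$. Hence $H(C_m|W) \geq m\bar h$, that is,
\begin{align}
\label{eq:row}
    I(W;\tilde\sigma_{C_m}) \leq m\eps_m.
\end{align}

Now let $F = [1,m]\times[-k,0]$ and $F' = [1,m]\times[0,k]$, so that $F \cap F' = C_m$ and
\begin{align*}
    2u_m(k) - u_m(2k) = H(F) + H(F') - H(F\cup F') - H(C_m).
\end{align*}
Write each term on the right as its entropy conditioned on $W$, plus its mutual information with $W$. By submodularity, the conditional entropies contribute a non-negative amount. By \eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:row}, the remaining terms contribute at least $\frac{1}{2}t\eta - m\eps_m$. Since $t \geq k/8r$, we have shown that
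\begin{align}
\label{eq:gain}
    \frac{u_m(k)}{k} - \frac{u_m(2k)}{2k} \geq \frac{\eta}{32r} - \frac{m\eps_m}{2k}
\end{align}
whenever $k_0 \leq k \leq m$.

Finally, fix $q$ and let $k = \lfloor 2^{-q}m \rfloor$. For large $m$ we can apply \eqref{eq:gain} to each of $k,2k,\ldots,2^{q-1}k$, and each time the right-hand side is at least $c = \eta/64r$. Summing these $q$ inequalities, and bounding $u_m(2^qk)/2^qk$ from below by \eqref{eq:concave}, proves the proposition.
\end{proof}

It remains to bound $u_m$ from above, and this is where we use the finite type assumption.

\begin{proof}[Proof of Theorem~\ref{thm:strips}]
Let $\Sigma$ be a factor of $\tilde\Sigma$ of entropy $h$. Its measures of maximal entropy form a non-empty compact convex set, on which $\aut(\Z^2,\Sigma)$ acts by affine homeomorphisms. By compactness it suffices to find, for each finite symmetric $S$, a measure in this set that is preserved by $S$. Averaging over $S$ is a continuous affine map of the set, and so it has a fixed point $\nu$. Thus $\nu$ is stationary, and $h(\nu)=h$.

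Consider the stationary Markov chain whose states are rows of length $m$, and in which two consecutive rows are distributed as they are under $\tilde\nu$. Its entropy rate is $u_m(1)$. Every pair of adjacent symbols lies within two consecutive rows, so the trajectories of this chain obey the lists of the tiling system. Hence
\begin{align*}
    h_m \geq u_m(1).
\end{align*}
If $\nu$ were not preserved by $S$, then \eqref{eq:concave} and Proposition~\ref{prop:scales} would give $h_m - hm \geq cq$ for every $q$ and all large $m$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
The hypothesis implies that $\tilde\Sigma$ has zero entropy. Let $\Sigma$ be a factor of $\tilde\Sigma$. As before, it suffices to show that every stationary shift invariant measure $\nu$ on $\Sigma$ is preserved by $S$.

We claim that, under $\tilde\nu$, the pattern on a rectangle is almost surely determined by its restriction to the outermost rows and columns. Otherwise there are two distinct patterns of positive probability that agree there. By shift invariance, there is a $\delta>0$ such that for all large $n$ some configuration contains $\delta n^2$ disjoint occurrences of the first pattern in an $n \times n$ square. Any subset of these can be replaced by the second pattern without leaving $\tilde\Sigma$, and so $\tilde\Sigma$ would have positive entropy.

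It follows from the claim that
\begin{align*}
    u_m(k) \leq H(C_m) + 2k\log|A|.
\end{align*}
By assumption $H(C_m) = o(m)$. Hence, for fixed $q$ and $k = \lfloor 2^{-q}m \rfloor$,
\begin{align*}
    \limsup_m \frac{u_m(k)}{k} \leq 2\log|A|.
\end{align*}
The right-hand side does not depend on $q$, and so by Proposition~\ref{prop:scales} the measure $\nu$ is preserved by $S$.
\end{proof}

\end{document}
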